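# Decremental Bourgain embeddings from nested balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banihashem, Hajiaghayi, Kowalski, Olkowski and Springer showed how to maintain an embedding of a graph into $\ell_p$ under edge weight increases, with expected distortion $O(\log^3 n)$ and almost-linear total time. We give a short, self-contained proof that uses no graph decomposition. Each coordinate is a weighted count of the balls around a fixed random set that miss the vertex. The proof also improves the distortion and the dimension to $O(\log n)$.

## 1. Introduction

Let $G=(V,E,w)$ be a connected undirected graph with $n$ vertices, $m$ edges and integer weights in $[1,W]$. It undergoes $Q$ weight increases, fixed in advance and revealed one at a time. Write $d$ for the current shortest-path distance. A random map $\rho:V\to\ell_p$ has *expected distortion* at most $ab$ if
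$$d(u,v)/a\le \mathbb E\|\rho(u)-\rho(v)\|_p\le b\,d(u,v)\qquad\text{for all }u,v.$$

### Previous results

For static metrics, distortion $O(\log n)$ is due to Bourgain [5], and Linial, London and Rabinovich [10] gave an algorithmic version. The best decremental result we know is the main theorem of [1].

> **Theorem [1].** For every $p$, one can maintain an embedding into $\ell_p$ of dimension $O(\log(nW))$ and expected distortion $O(\log^3 n)$, reporting all changes explicitly. The total time is $O((m^{1+o(1)}\log^2W+Q\log n)\log(nW))$ with high probability, and distance queries take $O(\log(nW))$ time.

The conference version claimed distortion $O(\log^2 n)$, and the arXiv version corrects it to the bound above. A later fully dynamic algorithm [2] has expected distortion $O(\log n)^{2q}O(\log(nW))^{q-1}$ and update time $m^{1/q+o(1)}$ for integers $q\ge2$. It does not imply the theorem of [1], of which we know no other proof.

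The proof in [1] has three layers:

1. The decremental shortest-path algorithm of Henzinger, Krinninger and Nanongkai [8].
2. The dynamic low-diameter decomposition of Forster, Goranci and Henzinger [7], which repeatedly re-centers and splits clusters and must be adapted to weight increases.
3. A conversion of decompositions into cuts, and of cuts into coordinates.

### What is new

**Theorem 1.** *One can maintain an injective map $\rho:V\to\mathbb R^{\lceil\log_2n\rceil+1}$, reporting all changes explicitly, in total time $m^{1+o(1)}\log(nW)+O(Q)$ with high probability. At every time and for all $u,v$,*

- *(a) $\mathbb E\|\rho(u)-\rho(v)\|_1\le O(\log n)\,d(u,v)$;*
- *(b) $\Pr\big[\|\rho(u)-\rho(v)\|_\infty\ge d(u,v)/8\big]\ge 1/22$.*

Since $\|\cdot\|_\infty\le\|\cdot\|_p\le\|\cdot\|_1$, the expected distortion is $O(\log n)$ for all $p\in[1,\infty]$ at once. A query reads two vectors in $O(\log n)$ time. So Theorem 1 implies the theorem of [1] in full.

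The distortion is optimal for $1\le p\le2$. In that range the expected distances form an $\ell_1$ metric, and expanders need distortion $\Omega(\log n)$ in $\ell_1$ [10].

The simplification comes from one observation: a ball around a shrinking set is again a shrinking set. So a static construction that only composes ball operations is already decremental. We choose all centers and radii at the start and never revise them.

Sections 3 and 4 replace the second and third layers above. They use only approximate balls (Lemma 2), a special case of the shortest-path problem solved in [8]. A reader who accepts that tool, as [1] does, can stop after Section 4. Section 5 replaces the first layer too, by a short direct proof of Lemma 2. No cited result is needed to prove Theorem 1.

### Borrowed ideas

Random sets of all densities come from Bourgain [5], and the pigeonhole argument on ball sizes is in the style of Matoušek [11]. Repairing approximate balls by "blurring" is due to Becker, Emek and Lenzen [3]. We use the coin-flipping version of Rozhoň, Elkin, Grunau and Haeupler [12], who also obtain static $\ell_1$ embeddings from approximate distances, by clustering. We analyze blurring by showing that its possible outcomes form a chain. The sources for Section 5 are credited there.

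## 2. Conventions and approximate balls

Put $L=\lceil\log_2n\rceil$, $\varepsilon=1/(16L)$ and $B(X,r)=\{v:d(X,v)\le r\}$. A set is *shrinking* if it only loses elements over time. It *separates* $u,v$ if it contains exactly one of them. Arithmetic on $O(\log(nW))$-bit numbers has unit cost. We assume $n$ exceeds an absolute constant, attaching a path to $G$ if necessary.

Round all weights of $G$ up to powers of two. This increases distances by a factor of at most 2, so it suffices to prove Theorem 1 for the rounded graph. After $O(Q)$ time spent reading the updates, each edge undergoes only $O(\log W)$ doublings.

**Lemma 2 (approximate balls).** *Let $H=(V,E)$ have weights in $\{0,\dots,n^2\}$, each of which increases $O(\log n)$ times. Let $X$ be a shrinking set and let $0\le r\le n^2$. A randomized algorithm maintains a shrinking set $\operatorname{Ball}(X,r)$, reporting its changes, such that always*
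$$B_H(X,r)\subseteq\operatorname{Ball}(X,r)\subseteq B_H(X,(1+\varepsilon)r).$$
*For each input fixed in advance, its total time is at most $T=m^{1+o(1)}$ with probability at least $1/2$.*

## 3. Blurred balls

An approximate ball may separate two very close vertices too often, even if its radius is random. Further random growth repairs this.

**Lemma 3.** *Fix $A\subseteq V$, $R>0$ and $t\in[R,2R)$, and put $h=R/(2L)$. With at most $L+2$ instances of Lemma 2, one can maintain a random shrinking set $S$ such that, at every time,*
$$B(A,t)\subseteq S\subseteq B(A,t+h),\qquad \Pr[S\text{ separates }u,v]\le \frac{24\,d(u,v)}h\quad\text{for all }u,v.$$

*Proof.* Let $\eta=h/2^{L+2}$, and let $H$ have weights $\min(\lfloor w/\eta\rfloor,n^2)$. Each of these changes $O(\log n)$ times. We have $\eta d_H\le d$, and $d\le\eta(d_H+n)$ whenever $d_H<n^2$.

Put $r_j=(2+\varepsilon)^j$. Flip $L$ fair coins once, at the start, and define $S$ by the following operations in $H$:

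1. $S\leftarrow\operatorname{Ball}(A,t/\eta)$.
2. For $j=L-1,\dots,0$: if coin $j$ is heads, $S\leftarrow\operatorname{Ball}(S,r_j)$.
3. $S\leftarrow\operatorname{Ball}(S,0)$.

Each operation is a separate instance of Lemma 2, whose shrinking output is the source set of the next.

Since $(1+\varepsilon)(r_0+\dots+r_{j-1})=r_j-1$, we have:

$(*)$ If the current set is $X$ when $j$ coins remain, then the final set satisfies $X\subseteq S\subseteq B_H(X,r_j)$.

*Containments.* Step 1 gives $B(A,t)\subseteq S$. By $(*)$, every $v\in S$ has $d_H(A,v)\le(1+\varepsilon)t/\eta+r_L$, which is $O(n\log n)$ and hence less than $n^2$. As $r_L\le2^{L+1}$,
$$d(A,v)\le t+\varepsilon t+\eta r_L+\eta n\le t+\tfrac h4+\tfrac h2+\tfrac h4=t+h.$$

*The outcomes form a chain.* Fix the time and the internal random bits of every operation. Read the coins as a binary number, with bit $j$ equal to 1 if coin $j$ is heads. This lists the equally likely outcomes as $S_0,\dots,S_{2^L-1}$.

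Let $a<b$, and let $j$ be the highest bit in which they differ. The two runs have the same set $X$ just before coin $j$. Only run $b$ grows it at that coin, so $(*)$ gives
$$S_a\subseteq B_H(X,r_j)\subseteq S_b.$$

*Few outcomes separate a pair.* If $d_H(u,v)=0$, none does, by step 3. Otherwise choose $j\ge0$ with $d_H(u,v)\le2^j<2d_H(u,v)$. We claim that $u\in S_a$ implies $v\in S_b$ whenever $b\ge a+3\cdot2^j$.

Let $c$ be the least multiple of $2^{j+1}$ with $c\ge a$, so that $c+2^j<b$. Runs $c$ and $c+2^j$ have the same set $X$ just before coin $j$. From there run $c$ sees only tails, so $u\in S_c=B_H(X,0)$. Therefore
$$v\in B_H(X,r_j)\subseteq S_{c+2^j}\subseteq S_b.$$

By the claim and symmetry, at most $3\cdot2^j\le6d(u,v)/\eta$ of the $2^L$ outcomes separate $u,v$. This is a fraction at most $24d(u,v)/h$. ∎

## 4. The embedding: proof of Theorem 1

A *scale* is a power of two $R\in[1/8,nW]$. At the start, make the following independent choices:

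- for $i=1,\dots,L$, a set $A_i$ containing each vertex independently with probability $2^{-i}$;
- a uniform offset $\theta\in\{0,\dots,2L-1\}$.

For each $i$ and each scale $R$, maintain the set $S_{i,R}$ of Lemma 3 with $A=A_i$, $h=R/(2L)$ and $t=R+\theta h$. Define
$$\boxed{\ \rho_i(v)=\sum_R R\cdot\mathbf 1[v\notin S_{i,R}].\ }$$
For injectivity, add a fixed coordinate $\rho_0$ taking distinct values in $[0,1]$. It adds at most $1\le d(u,v)$ to the distance between distinct vertices.

The sets for a given $i$ are nested, since $S_{i,R}\subseteq B(A_i,2R)\subseteq S_{i,2R}$. Hence there is no cancellation between scales:
$$|\rho_i(u)-\rho_i(v)|=\sum_R R\cdot\mathbf 1[S_{i,R}\text{ separates }u,v].\tag{1}$$
Fix a time and distinct vertices $u,v$, and put $D=d(u,v)$.

**Proof of (a).** Fix $i$ and condition on $A_i$. If $A_i$ is empty, then $\rho_i$ is constant. Otherwise let $I$ be the closed interval with endpoints $d(A_i,u)$ and $d(A_i,v)$. Its length is at most $D$.

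Associate with each possible pair $(R,\theta)$ the window $(t,t+h]$. These windows are disjoint. By the containments in Lemma 3, the corresponding set can separate $u,v$ only if its window meets $I$. Such a window contributes at most
$$\frac1{2L}\cdot R\cdot\min\Big(1,\frac{24D}h\Big)=\min(h,24D)$$
to the expectation of (1). The windows inside $I$ contribute at most $D$ in total, and at most two other windows meet $I$. So $\mathbb E|\rho_i(u)-\rho_i(v)|\le49D$. Summing over $i$ gives (a).

**Proof of (b).** Take the scale $R$ with $D/8\le R<D/4$, and let
$$U_a=B(\{u,v\},R+ah),\qquad 0\le a\le2L.$$
These sets increase with $a$ and have between 2 and $n$ elements. So at most $L$ of the $2L$ steps more than double the size. With probability at least $1/2$, therefore, $N:=|U_{\theta+1}|\le2|U_\theta|$.

Fix such a $\theta$ and let $i=\lceil\log_2N\rceil$. Consider the event that $A_i\cap U_{\theta+1}$ is a single vertex $z$ and that $z\in U_\theta$. Its probability is
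$$|U_\theta|\,2^{-i}(1-2^{-i})^{N-1}\ge\frac N2\cdot\frac1{2N}\Big(1-\frac1N\Big)^{N-1}\ge\frac1{4e}.$$
On this event, say $d(z,u)\le t$. Then $d(z,v)\ge D-t>2R\ge t+h$, so $A_i$ has no vertex within $t+h$ of $v$. Thus $S_{i,R}$ contains $u$ but not $v$, and (1) is at least $R\ge D/8$. The overall probability is at least $1/(8e)>1/22$.

**Running time.** There are $M=O(L^2\log(nW))$ instances of Lemma 2. A doubling of an edge weight changes the graph $H$ at only $O(\log n)$ consecutive scales, and we forward it only to those. When $v$ leaves $S_{i,R}$, we add $R$ to $\rho_i(v)$ and report the new vector. This happens at most once per triple $(v,i,R)$.

If an instance exceeds time $T$, restart it on its current input with fresh random bits. Intersect its new output with the old one, which is valid because true balls only shrink. The input of an instance does not depend on its own bits, so each run is its last with conditional probability at least $1/2$. By a Chernoff bound, there are $O(M+\log n)$ runs in all with high probability. The total time is $m^{1+o(1)}\log(nW)+O(Q)$. ∎

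## 5. A direct proof of Lemma 2

We use the sampling hierarchy of Thorup and Zwick [13] and increasing labels in the manner of Even and Shiloach [6]. We build long distances from shorter ones as in [8], and bound the overlap of local structures as in [4, 9]. The argument is short because our labels are *lower* bounds on distances, so no update can invalidate them. We do not optimize the $o(1)$.

### Positive weights

Distances in $H$ are integers, so we may round $r$ down to an integer. Replace each weight $w$ by $n^2w+1$. In this section $w$, $d$ and $B$ refer to these new weights, so $n^2d_H\le d\le n^2d_H+n$.

Put $r'=n^2r+n$. It suffices to maintain a shrinking set $Y$ with
$$B(X,r')\subseteq Y\subseteq B(X,(1+\varepsilon/2)r').\tag{2}$$
Indeed, $Y$ then contains $B_H(X,r)$, and each $v\in Y$ has $d_H(X,v)\le(1+\varepsilon/2)(r+1/n)$. This is at most $(1+\varepsilon)r$ if $r\ge1$, and it forces $d_H(X,v)=0$ if $r=0$.

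### Tables

Let $k=\lceil L^{1/4}\rceil$ and $\lambda=2^{\lceil L^{2/3}\rceil}$. For levels $j=0,\dots,J$ put
$$\Delta_j=r'\lambda^{j-J},\qquad \alpha_j=64^{j+1}/\lambda,\qquad\delta_j=\alpha_j\Delta_j,$$
where $J\ge k$ is least such that $5\Delta_{k-1}\le1$. Then $J=O(L^{1/3})$, so $\alpha_j\le\varepsilon/2<1/8$ for large $n$.

A *table* of level $j$ has a shrinking source set $F$ and a cap $b\le5\Delta_j$. Writing $D(v)=\min(d(F,v),b)$, it maintains labels $\ell(v)$ that never decrease and satisfy
$$D(v)-\delta_j\le\ell(v)\le D(v).\tag{3}$$
Our goal is the level-$J$ table with source $X$ and cap $2r'$, since then $Y=\{v:\ell(v)\le r'\}$ satisfies (2).

The *region* of a table is the set $\{v:d(F,v)<b\}$ at the time the table is created. We find it by Dijkstra's algorithm, stopped at distance $b$. Labels start at 0 inside the region. Outside it they equal $b$ forever and are not stored.

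Tables of level $j<k$ are trivial. There $b\le1$, so we keep $\ell(v)=D(v)=b\cdot\mathbf 1[v\notin F]$.

### Hubs

Let $C_0=V$. For $0<i<k$, form $C_i$ by keeping each vertex of $C_{i-1}$ independently with probability $n^{-1/k}$. Let $C_k=\emptyset$.

For all $0\le i<k$ and $0\le j<J$, keep a level-$j$ table with source $C_{i+1}$ and cap $5\Delta_j$. When its label at a vertex $c\in C_i$ first exceeds $4\Delta_j$, open a *hub* at $c$. This is a new level-$j$ table with source $\{c\}$ and cap $2\Delta_j$. Hubs are never closed.

We refer to a hub by its center $c$, write $\ell_c$ for its labels, and put $Z_c=\{x:\ell_c(x)<\Delta_j\}$. By (3), we have $c\in Z_c$ and
$$\ell_c(x)\le d(c,x)\le\ell_c(x)+\delta_j\quad(x\in Z_c),\qquad d(c,y)\ge\Delta_j\quad(y\notin Z_c).\tag{4}$$

**Claim 4.** *Let $k\le s\le J$, and suppose (3) holds at all levels below $s$. Then every vertex $v$ is within distance $\delta_j$ of a hub of some level $j\in[s-k,s-1]$.*

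*Proof.* Start at $c_0=v$. At $c_i\in C_i$, put $j=s-k+i$ and stop if $c_i$ has a level-$j$ hub. Otherwise its label in the level-$j$ table for $C_{i+1}$ is at most $4\Delta_j$. By (3), we can move to some $c_{i+1}\in C_{i+1}$ within distance $5\Delta_j$.

Since $C_k=\emptyset$, we stop at some level $j<s$. The distance travelled is at most $5\sum_{j'<j}\Delta_{j'}\le10\Delta_j/\lambda\le\delta_j$. ∎

### The update rule

Initially and after each update, we process the levels in increasing order. Consider a table of level $s\ge k$ with source $F$, cap $b$ and labels $\ell$. Assume that (3) holds at lower levels.

For a hub $c$ of level $j<s$, put $\mu_c=0$ if $Z_c$ meets $F$. Otherwise let $\mu_c$ be the minimum of $b$ and the terms
$$\ell_c(x)+w(xy)+\ell(y),\qquad xy\in E,\ x\in Z_c,\ y\notin Z_c.\tag{5}$$
With step size $\sigma=\Delta_{s-k}/\lambda$, the table follows a single rule.

> While some hub $c$ of level $j<s$ and some $v\in Z_c$ satisfy $\ell(v)+\sigma\le\mu_c-\ell_c(v)-\delta_j$, add $\sigma$ to $\ell(v)$.

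**The upper bound in (3).** Updates only increase $D$, so it suffices to show that the rule preserves $\ell\le D$. If $Z_c$ misses $F\ne\emptyset$, a shortest path from $c$ to $F$ leaves $Z_c$ along an edge whose term (5) is at most $d(F,c)$. So in all cases $\mu_c\le D(c)$. By (4), the new label is at most $D(c)-d(c,v)\le D(v)$. In particular, the loop terminates.

**The lower bound in (3).** Put $\alpha=\alpha_{s-1}$. When the loop has stopped, we prove
$$D(v)\le(1+10\alpha)\ell(v)+3\Delta_{s-1}\tag{6}$$
by induction over the vertices in increasing order of label.

Take the hub $c$, of level $j$, that Claim 4 gives for $v$. Then $\ell_c(v)\le\delta_j$, so $v\in Z_c$. Also $\sigma\le\delta_j$. As the rule does not apply, $\ell(v)>\mu_c-3\delta_j$. There are three cases.

- If $Z_c$ meets $F$, then $D(v)\le\Delta_j+2\delta_j$ by (4), which gives (6).
- If $\mu_c=b$, then $D(v)\le b<\ell(v)+3\delta_j$, which gives (6).
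- Otherwise $\mu_c$ is the term (5) of an edge $xy$. Put $a=d(c,x)+w(xy)$. Then $a\ge d(c,y)\ge\Delta_j$, so $\delta_j\le\alpha a$. By (4),
$$\ell(v)-\ell(y)>a-4\delta_j\ge(1-4\alpha)a>0,$$
so (6) holds for $y$. It follows for $v$ because, using $\alpha\le1/8$,
$$D(v)-D(y)\le d(v,y)\le(1+\alpha)a\le(1+10\alpha)\big(\ell(v)-\ell(y)\big).$$

Since $\ell(v)\le5\Delta_s$, inequality (6) gives $D(v)-\ell(v)\le(50\alpha+3/\lambda)\Delta_s\le\delta_s$. This proves (3) at level $s$, for every outcome of the sampling.

### Regions overlap little

Fix $v,i,j$, and count the hubs that are opened by the level-$j$ table for $C_{i+1}$ and have $v$ in their region. Let $P$ be the shrinking set $C_i\cap B(v,2\Delta_j)$. When such a hub $c$ opens, we have $c\in P$ and $d(c,C_{i+1})>4\Delta_j$, so $P$ misses $C_{i+1}$. The count is therefore at most the size of $P$ when it first misses $C_{i+1}$.

Put $g=3n^{1/k}\ln n$. For $i<k-1$, condition on $C_i$, which fixes the whole history of $P$. The count can reach $g$ only if the last value of $P$ with at least $g$ elements misses $C_{i+1}$. This has probability at most $(1-n^{-1/k})^g\le n^{-3}$.

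For $i=k-1$, all the counts are at most $|C_{k-1}|$. This has mean $n^{1/k}$, so it is at most $g$ with probability at least $3/4$.

Only $kJ+1$ tables are not hubs. By a union bound, with probability at least $1/2$, every vertex lies in at most $\Gamma=kJ(g+1)+1=n^{o(1)}$ regions over the whole execution.

### Total time

Assume this event. Finding all regions costs $O(m\Gamma\log n)$. Each label changes at most $5\lambda^{k+1}=2^{O(L^{11/12})}=n^{o(1)}$ times.

For each table and each lower-level hub $c$ whose regions meet, store:

- the count $|Z_c\cap F|$;
- a heap of the terms (5);
- a heap of the values $\ell(v)+\ell_c(v)$ for $v\in Z_c$.

The count and the two minima show whether the rule applies to this pair, and we queue the pairs to which it does. Entries with $y$ or $v$ outside the table's region can be omitted, because their label is $b$. Also, $Z_c$ lies inside the hub's region. So each vertex or edge accounts for $O(\Gamma^2)$ entries, which we find by listing at each vertex the regions that contain it.

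An entry is touched only when it is created, when a label or weight it depends on changes, or when its vertex leaves the source. This happens $n^{o(1)}$ times, at cost $O(\log n)$ each. The total time is $m^{1+o(1)}$, which proves Lemma 2. ∎
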